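\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\ldimh}{\underline{dim}_H}
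\DeclareMathOperator{\ldimp}{\underline{dim}_p}

\begin{document}

\title{A short proof of the sharp conical density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the conical density theorem of K\"aenm\"aki, Sahlsten, and Shmerkin: a measure on $\R^d$ of dimension at least $s>k$ puts a definite share of its mass in every non-symmetric cone around a $(d-k)$-plane, at any prescribed proportion $p<(s-k)/(d-k)$ of scales, and this range is sharp. The scenery flow is replaced by the Cauchy--Schwarz inequality on a random grid. The theorem was originally stated with $p=(s-k)/(d-k)$, although the original argument treats only smaller $p$. We prove the endpoint statement when $s=d$, and show that for $s<d$ it is false unless the cones are degenerate.
\end{abstract}

\maketitle

\section{Introduction}

A measure of dimension larger than $k$ cannot stay close to a $k$-dimensional surface at all scales. Conical density theorems make this precise by finding mass in every cone around a $(d-k)$-plane through a typical point. For Hausdorff measures the subject goes back to Besicovitch, Marstrand, Salli, and Mattila; see \cite{Mattila1988,Mattila1995}. Packing type measures were treated by K\"aenm\"aki and Suomala \cite{KS}, and general measures by Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala \cite{CKRS}. Sahlsten, Shmerkin, and Suomala \cite{SSS} showed that the cones are well filled at a positive proportion of scales.

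K\"aenm\"aki, Sahlsten, and Shmerkin \cite[Theorem 2.3]{KSS} then identified the critical proportion for measures of dimension $s$ as $(s-k)/(d-k)$. Their proof rests on the ergodic theory of the scenery flow. It uses Hochman's theorems \cite{Hochman} on the quasi-Palm property, the ergodic components, and the dimension of tangent distributions. It also uses two results from \cite{KSS2}: the family of fractal distributions is compact, and each of its members is generated by a measure.

In this article, we prove the theorem directly. The lower bound requires only a count of cubes, the Cauchy--Schwarz and Jensen inequalities, and basic integration theory. It covers Hausdorff and packing dimension at once and gives effective constants. The extremal measures are explicit, and are analysed by the strong law of large numbers. The results of \cite{KSS} on porosity and average unrectifiability are not considered here.

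The statement in \cite{KSS} needs a correction. It asserts that a single mass threshold $\eps>0$ yields exactly the proportion $(s-k)/(d-k)$ for all measures. The proof given there fixes a smaller proportion $p$ first, and produces a threshold depending on $p$. We show that this dependence cannot be removed when $s<d$. Thus we do not prove the theorem word for word, since in that form it is false. We prove it for every $p$ below the critical value, and at the critical value in all the cases where it is true.

Several ingredients come from earlier work. The closest method is that of Beliaev, J\"arvenp\"a\"a, J\"arvenp\"a\"a, K\"aenm\"aki, Rajala, Smirnov, and Suomala \cite[\S 3]{BJJ}, who estimated the dimension of mean porous measures by iterating weighted sums of $\mu(Q)^{1/2}$ over cubes. Random translations of the grid were used for porosity and conical densities in \cite{Shmerkin,SSS}, together with local entropy averages; the entropy estimate for dyadic homogeneity in \cite{SSS} already has the shape of our dimension bound. Our count of cubes is a discrete form of the rectifiability criterion in \cite[Lemma 15.13]{Mattila1995} and \cite[Lemma 4.1]{KSS}, with directions discretized as in \cite{CKRS}. The examples follow the idea of splicing scales from \cite{KSS,KSS2}. We add two observations. First, the hole left by an almost empty cone pays for the extra weight given to the cubes which see such a cone, so the iteration loses nothing. Second, Jensen's inequality over the position and size of the grid turns the resulting sum into an estimate for balls and continuous scales. As a result, we need neither a limit theorem for martingales nor a lemma on doubling scales.

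We state the results in \S\ref{sec:results}. The estimate for a single cube is the subject of \S\ref{sec:cubes}, and the theorems are proved in \S\ref{sec:proofs}.

\section{Background and statement of main results}\label{sec:results}

We write $B(x,r)$ and $\overline{B}(x,r)$ for open and closed Euclidean balls, $\LL^d$ for Lebesgue measure on $\R^d$, and $\lambda=\LL^1$. Throughout, $d\ge2$, $k\in\{1,\ldots,d-1\}$, and $0<\alpha\le1$ are fixed.

\begin{definition}[Dimensions]
The \emph{lower} and \emph{upper local dimensions} $\ldimloc(\mu,x)$ and $\udimloc(\mu,x)$ of a Radon measure $\mu$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\downarrow0$. Their essential infima with respect to $\mu$ are $\ldimh\mu$ and $\ldimp\mu$, respectively. If both local dimensions equal $s$ almost everywhere, then $\mu$ has \emph{exact dimension} $s$.
\end{definition}

Let $G(d,d-k)$ be the Grassmannian of $(d-k)$-dimensional subspaces of $\R^d$. For $V\in G(d,d-k)$ and $\theta\in S^{d-1}$, put
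\begin{align*}
X(x,r,V,\alpha)&=\{y\in B(x,r):\dist(y-x,V)<\alpha|y-x|\},\\
H(x,\theta,\alpha)&=\{y\in\R^d:(y-x)\cdot\theta\ge\alpha|y-x|\},\\
Y(x,r,V,\theta)&=X(x,r,V,\alpha)\setminus H(x,\theta,\alpha).
\end{align*}

\begin{definition}[Conical density and its frequency]
For $x\in\spt\mu$ and $r,\eps,T>0$, let
\[
D(x,r)=\inf_{V,\theta}\frac{\mu(Y(x,r,V,\theta))}{\mu(\overline{B}(x,r))}
\quad\text{and}\quad
\Phi_\eps(x,T)=\frac1T\,\lambda(\{t\in[0,T]:D(x,e^{-t})>\eps\}).
\]
The constant value of $D$ for $\mu=\LL^d$ is denoted by $\eps(d,k,\alpha)$.
\end{definition}

The condition $y\in Y(x,r,V,\theta)$ is open in all five variables. By Fatou's lemma, $\mu(Y(x,r,V,\theta))$ is therefore lower semicontinuous in $(x,r,V,\theta)$. Since $(V,\theta)$ ranges over a compact space, the infimum is attained and $D$ is a Borel function.

\begin{theorem}\label{thm:conical}
Let $k<s\le d$.
\begin{enumerate}
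\item Suppose that $p<(s-k)/(d-k)$, or that $s=d$ and $p=1$. Then there is $0<\eps<\eps(d,k,\alpha)$, depending only on $d,k,\alpha,s,p$, such that every Radon measure $\mu$ on $\R^d$ with $\ldimh\mu\ge s$ satisfies
\begin{equation}\label{eq:main}
\liminf_{T\to\infty}\Phi_\eps(x,T)\ge p
\end{equation}
at $\mu$ almost every $x$. Under the weaker assumption $\ldimp\mu\ge s$, the same is true of the upper limit.
\item If $s<d$ and $\alpha<1$, then there is a Radon measure $\mu$ of exact dimension $s$ such that, at $\mu$ almost every $x$,
\[
\lim_{T\to\infty}\Phi_\eps(x,T)=
\begin{cases}
(s-k)/(d-k),&\text{if }0<\eps<\eps(d,k,\alpha),\\
0,&\text{if }\eps>\eps(d,k,\alpha).
\end{cases}
\]
\end{enumerate}
\end{theorem}

In \cite[Theorem 2.3]{KSS}, part (1) is stated with $p=(s-k)/(d-k)$, whereas the proof of \cite[Proposition 4.3]{KSS} begins by fixing $p<(s-k)/(d-k)$. The strict inequality is necessary.

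\begin{theorem}\label{thm:endpoint}
Let $k<s<d$ and $\alpha<1$. For every $\eps>0$ there is a Radon measure $\mu$ on $\R^d$ of exact dimension $s$ such that, at $\mu$ almost every $x$,
\[
\limsup_{T\to\infty}\Phi_\eps(x,T)<\frac{s-k}{d-k}.
\]
\end{theorem}

\begin{remark}
(1) The critical proportion itself is recovered after an arbitrarily small change in the statement. By Theorem \ref{thm:conical}(1), inequality \eqref{eq:main} holds with $p=(s-k)/(d-k)$ if the constant threshold is replaced by any positive measurable function $\eps(t)$ tending to $0$ as $t\to\infty$. It also holds with this $p$ and a constant threshold, depending on $s'$, whenever $\ldimh\mu\ge s'>s$.

(2) The remaining case $\alpha=1$ is degenerate. Here $Y(x,r,V,\theta)$ is $B(x,r)$ with an affine $k$-plane and a half-line removed, and $\eps(d,k,1)=1$. A measure with $\ldimp\mu>k$ vanishes on sets of packing dimension at most $k$. Hence $D(x,r)=1$ for all but countably many $r$, and $\Phi_\eps\equiv1$ for $\eps<1$. So for $\alpha=1$ the lower bound stated in \cite{KSS} holds trivially, while the sharpness assertion fails.
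\end{remark}

\section{Cones and weighted cubes}\label{sec:cubes}

\subsection{Balls inside cones}

Let $\eta=\alpha/3$. By compactness, there is a finite set $\cT\subset G(d,d-k)\times S^{d-1}$ such that every pair $(V,\theta)$ admits $(W,\zeta)\in\cT$ with
\[
\|\proj_V-\proj_W\|\le\eta\quad\text{and}\quad|\theta-\zeta|\le\eta.
\]
We fix such a choice and call $(W,\zeta)$ the \emph{type} of $(V,\theta)$.

\begin{lemma}\label{lem:ball}
Let $(V,\theta)$ have type $(W,\zeta)$. If $v\in W$, $v\cdot\zeta\le0$, and $0<|v|\le r/2$, then
\[
B(x+v,\eta|v|)\subset Y(x,r,V,\theta).
\]
\end{lemma}

\begin{proof}
If $|z-v|<\eta|v|$, then $\frac23|v|<|z|<r$. Both $\dist(z,V)$ and $z\cdot\theta$ are smaller than $2\eta|v|=\frac23\alpha|v|$, and hence smaller than $\alpha|z|$.
\end{proof}

In particular, $\eps(d,k,\alpha)>0$.

\subsection{The estimate in one cube}

Fix $0<\delta<1/2$, an integer $b\ge20\sqrt d/(\alpha\delta)$, a number $\eps>0$, and a Radon measure $\mu$. Let $Q$ be a half-open cube of side length $\ell$, and put $r=\delta\ell$. Divide $Q$ into $b^d$ half-open cubes of side length $\ell/b$, its \emph{children}.

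\begin{definition}[Marked and light cubes]
A point $x\in\spt\mu$ is a \emph{witness} for $Q$ if $\overline{B}(x,r)\subset Q$ and $D(x,r)\le\eps$. A child $R$ of $Q$ is \emph{marked} if it contains a witness for $Q$. It is \emph{light} if $\mu(R)\le\eps\mu(Q)$, and \emph{heavy} otherwise.
\end{definition}

For each witness $x$, choose $(V,\theta)$ with $\mu(Y(x,r,V,\theta))\le\eps\mu(\overline{B}(x,r))\le\eps\mu(Q)$. We speak of \emph{the cone} and \emph{the type} of $x$. Every child contained in the cone of a witness is light.

\begin{lemma}\label{lem:count}
There are $0<c_1<1\le C_1$, depending only on $d,k,\alpha,\delta$, such that:
\begin{enumerate}
\item if $Q$ has a marked child, then it has at least $c_1b^d$ light children;
\item at most $C_1b^k$ children of $Q$ are both marked and heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume that the children are unit cubes. Then $r=\delta b$, so $r\ge4$ and $\eta r/4>\sqrt d$.

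(1) Let $x$ be a witness of type $(W,\zeta)$. Choose $v\in W$ with $|v|=r/2$ and $v\cdot\zeta\le0$. By Lemma \ref{lem:ball}, the cone of $x$ contains $B(x+v,\eta r/2)$. The children meeting $B(x+v,\eta r/4)$ are therefore light. They cover this smaller ball, so we can take $c_1=\LL^d(B(0,\eta\delta/4))$.

(2) Select one witness in each marked heavy child. As $\cT$ is finite, it is enough to count the selected witnesses of one type $(W,\zeta)$. Tile $W^\perp$ by cubes of diameter $1$ and $W$ by cubes of diameter $r/4$, and call the products of these cubes \emph{tubes}. At most $C(d)\delta^{k-d}b^k$ tubes meet $Q$.

Let $x$ and $y$ be selected witnesses of type $(W,\zeta)$ in the same tube, and put $v=\proj_W(y-x)$. Interchanging $x$ and $y$ if necessary, we have $v\cdot\zeta\le0$. Moreover, $|v|\le r/4$ and $|y-x-v|\le1$, so the child containing $y$ lies in $\overline{B}(x+v,1+\sqrt d)$. Being heavy, this child is not contained in the cone of $x$. Lemma \ref{lem:ball} now forces $\eta|v|\le1+\sqrt d$, whence
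\[
|x-y|\le1+(1+\sqrt d)/\eta.
\]
The selected witnesses lie in distinct unit cubes, so each tube contains at most $C(d,\alpha)$ of this type.
\end{proof}

The constants in Lemma \ref{lem:count} do not depend on $b$ or $\eps$. We may thus set
\begin{equation}\label{eq:constants}
\eps=\Big(\frac{c_1}{4b^d}\Big)^2,\qquad c=\frac{c_1}{2C_1},\qquad
w(R)=\begin{cases}cb^{-k},&\text{if $R$ is marked},\\ b^{-d},&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:step}
With the choices \eqref{eq:constants}, the sum over the children $R$ of $Q$ satisfies
\[
\sum_R\sqrt{w(R)\mu(R)}\le\sqrt{\mu(Q)}.
\]
\end{lemma}

\begin{proof}
If no child is marked, then the weights add up to $1$ and the claim is the Cauchy--Schwarz inequality. Otherwise, Lemma \ref{lem:count} gives
\[
\sum_{R\text{ heavy}}w(R)\le(1-c_1)+cC_1=1-c_1/2.
\]
By the Cauchy--Schwarz inequality, the heavy children contribute at most $(1-c_1/4)\sqrt{\mu(Q)}$. Since $w\le1$, the light ones contribute at most $b^d\sqrt{\eps\mu(Q)}=(c_1/4)\sqrt{\mu(Q)}$.
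\end{proof}

\section{Proofs of the results}\label{sec:proofs}

\subsection{General strategy}

Iterating Lemma \ref{lem:step} shows that the mass of a small cube around a typical point is not much smaller than the product of the weights of its ancestors. This product gains a factor comparable to $b^{d-k}$ at each marked ancestor. If the grid is random, then a point with an almost empty cone at the relevant scale is a witness with probability close to $1$. Hence frequent almost empty cones force small local dimension. For the examples, we alternate long blocks of Lebesgue-like scales with long blocks of nearly flat ones.

\subsection{Conical densities}

Let
\[
\beta_\eps(x,T)=\lambda(\{t\in[0,T]:D(x,e^{-t})\le\eps\})=T(1-\Phi_\eps(x,T)).
\]
The first part of Theorem \ref{thm:conical} follows from a pointwise estimate in which no assumption is made on the measure.

\begin{proposition}\label{prop:pointwise}
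For every $0<\kappa<d-k$ there is $\eps=\eps_\kappa>0$, depending only on $d,k,\alpha,\kappa$, with the following property. If $\mu$ is a Radon measure on $\R^d$, then at $\mu$ almost every $x$,
\begin{equation}\label{eq:pointwise}
\kappa\beta_\eps(x,T)\le dT+\log\mu(B(x,e^{-T}))+O(\log T)\quad\text{as }T\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
Choose $0<\delta<1/2$ with $(1-2\delta)^d(d-k)>\kappa$. As $c$ is independent of $b$, we can then choose $b$ so large that $K:=cb^{d-k}$ satisfies
\begin{equation}\label{eq:K}
(1-2\delta)^d\log K\ge\kappa\log b.
\end{equation}
In particular, $K>1$. Let $\eps$ be as in \eqref{eq:constants}.

Let $u\in[0,\log b]$ and $\omega\in[0,1)^d$ be independent and uniformly distributed. For $j\ge0$, put $r_j=e^{-u}b^{-j}$ and
\[
\cQ_j=\{\delta^{-1}(r_0\omega+r_j(z+[0,1)^d)):z\in\Z^d\}.
\]
The cubes of $\cQ_{j+1}$ are the children of those of $\cQ_j$. Write $Q_j(x)$ for the cube of $\cQ_j$ containing $x\in\spt\mu$, and let $N_n(x)$ be the number of $j\in\{0,\ldots,n-1\}$ for which $x$ is a witness for $Q_j(x)$. Given $u$, the relative position of $x$ in $Q_j(x)$ is uniformly distributed, so $\overline{B}(x,r_j)\subset Q_j(x)$ with probability $(1-2\delta)^d$. Integrating over $u$, we obtain
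\begin{equation}\label{eq:mean}
\E N_n(x)=(1-2\delta)^d\,\frac{\beta_\eps(x,n\log b)}{\log b}.
\end{equation}

For $R\in\cQ_n$, let $\Pi(R)=w(R_1)\cdots w(R_n)$, where $R\subset R_j\in\cQ_j$. A marked cube has weight $Kb^{-d}$, and so
\[
\Pi(Q_n(x))\ge b^{-dn}K^{N_n(x)}.
\]
Fix a bounded Borel set $A\subset\spt\mu$. Applying Lemma \ref{lem:step} $n$ times gives
\[
\sum_{R\in\cQ_n,\;R\cap A\ne\emptyset}\sqrt{\Pi(R)\mu(R)}
\le\sum_{Q\in\cQ_0,\;Q\cap A\ne\emptyset}\sqrt{\mu(Q)}\le C_A.
\]
Here $C_A<\infty$ is independent of $n,u,\omega$, because the cubes of $\cQ_0$ have side length between $1/(\delta b)$ and $1/\delta$. With $\varrho_n=\sqrt d\,\delta^{-1}b^{-n}$ we have $Q_n(x)\subset B(x,\varrho_n)$, and therefore
\begin{equation}\label{eq:integral}
\int_A\bigg(\frac{b^{-dn}K^{N_n(x)}}{\mu(B(x,\varrho_n))}\bigg)^{1/2}\dd\mu(x)
\le\int_A\bigg(\frac{\Pi(Q_n(x))}{\mu(Q_n(x))}\bigg)^{1/2}\dd\mu(x)\le C_A.
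\end{equation}

On the left-hand side, only $N_n(x)$ is random, and it is a Borel function of $(x,u,\omega)$. Jensen's inequality, \eqref{eq:mean}, and \eqref{eq:K} yield
\[
\E K^{N_n(x)/2}\ge K^{\E N_n(x)/2}\ge e^{\kappa\beta_\eps(x,n\log b)/2}.
\]
Taking expectations in \eqref{eq:integral}, we conclude that
\[
\int_Af_n\dd\mu\le C_A,\quad\text{where}\quad
f_n(x)=\bigg(\frac{b^{-dn}e^{\kappa\beta_\eps(x,n\log b)}}{\mu(B(x,\varrho_n))}\bigg)^{1/2}.
\]
Hence $\sum_nn^{-2}f_n$ converges almost everywhere on $A$. As $A$ was arbitrary, $\mu$ almost every $x$ satisfies $f_n(x)\le n^2$ for all large $n$, that is,
\[
\kappa\beta_\eps(x,n\log b)\le dn\log b+\log\mu(B(x,\varrho_n))+4\log n.
\]
Given $T$, take the least $n$ with $\varrho_n\le e^{-T}$. Then $T\le n\log b\le T+O(1)$, and \eqref{eq:pointwise} follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conical}(1)]
Choose $0<\kappa<d-k$ so that $1-(d-s)/\kappa\ge p$. This is possible for $p<(s-k)/(d-k)$ by taking $\kappa$ close to $d-k$, and any $\kappa$ will do if $s=d$. Estimate \eqref{eq:pointwise} remains true when $\eps$ is decreased, so we may use it with $\eps=\min\{\eps_\kappa,\eps(d,k,\alpha)/2\}$. Division by $\kappa T$ gives
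\[
\Phi_\eps(x,T)\ge1-\frac1\kappa\bigg(d-\frac{\log\mu(B(x,e^{-T}))}{\log e^{-T}}\bigg)-o(1)
\]
at $\mu$ almost every $x$. Take the lower limit if $\ldimloc(\mu,x)\ge s$, and the upper limit if $\udimloc(\mu,x)\ge s$.
\end{proof}

\begin{remark}
Up to factors depending on $d,k,\alpha$, the proof of Lemma \ref{lem:count} gives $c_1=\delta^d$ and $C_1=\delta^{k-d}$. If $\delta=1/\log b$, then $\log(1/\eps)$ is comparable to $\log b$, and \eqref{eq:K} holds with $\kappa=d-k-O(\log\log b/\log b)$. Thus, for all small $\eps$, one can take
\[
p=\frac{s-k}{d-k}-C(d,k,\alpha)\,(d-s)\,\frac{\log\log(1/\eps)}{\log(1/\eps)}
\]
in \eqref{eq:main}.
\end{remark}

\subsection{Sharpness and the endpoint}

One family of measures serves for both Theorem \ref{thm:conical}(2) and Theorem \ref{thm:endpoint}. Assume that $\alpha<1$, write $m=d-k$, and fix $0<q<1$ and $0\le\tau<1/2$. The set of integers
\[
F=\bigcup_{i\ge0}\{n:i^2<n\le i^2+q(2i+1)\}
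\]
has density $q$ and contains no squares. Let $\xi_1,\xi_2,\ldots\in\{0,\ldots,7\}^m$ be independent random digits. For $n\in F$, the digit $\xi_n$ is uniformly distributed. For $n\notin F$, it equals $(1,0,\ldots,0)$ with probability $\tau$, and $0$ otherwise. Let $\nu$ be the law of $\sum_n\xi_n8^{-n}$, and define
\[
\mu=\LL^k\times\nu,\qquad h=\frac{-\tau\log\tau-(1-\tau)\log(1-\tau)}{\log8},
\]
where $0\log0=0$. We write $x=(y,z)\in\R^k\times\R^m$, regard the $\xi_n$ as the base $8$ digits of $z$, and let $I_n(z)$ be the half-open $8$-adic cube of side length $8^{-n}$ containing $z$.

If $n+1\notin F$, then in each $8$-adic cube of side length $8^{-n}$ the measure $\nu$ is concentrated on the lower corner subcube of side length $8^{-n}/4$. These subcubes are at least $\frac34 8^{-n}$ apart. Hence $\nu$ almost every $z$ satisfies
\begin{equation}\label{eq:gap}
\nu(B(z,8^{-n}/2)\setminus I_n(z))=0\quad\text{whenever }n+1\notin F.
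\end{equation}

\begin{lemma}\label{lem:dim}
The measure $\mu$ has exact dimension $k+qm+(1-q)h$.
\end{lemma}

\begin{proof}
The strong law of large numbers gives $\log\nu(I_n(z))/\log8^{-n}\to qm+(1-q)h$ almost surely. For $n=i^2-1$, by \eqref{eq:gap},
\[
\nu(B(z,8^{-n}/2))\le\nu(I_n(z))\le\nu(B(z,\sqrt m\,8^{-n})).
\]
The ratio of consecutive such $n$ tends to $1$, so $\nu$ has exact dimension $qm+(1-q)h$. The factor $\LL^k$ adds $k$.
\end{proof}

Say that a radius $r$ has \emph{level} $n$ if $8^{-n-1}/2<r\le8^{-n}/2$. The levels divide the axis $t=-\log r$ into intervals of equal length, so densities of levels are frequencies of scales. Fix an integer $j$ with $16\sqrt d\,8^{-j}\le1/2$. We call the level $n$
\begin{itemize}
\item \emph{flat} at $x$ if $n+1,\ldots,n+j\notin F$ and $\xi_{n+1}=\cdots=\xi_{n+j}=0$;
\item \emph{full} at $x$ if $n-j+1,\ldots,n+j\in F$ and in no coordinate are the digits $\xi_{n-j+1},\ldots,\xi_n$ all $0$ or all $7$.
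\end{itemize}

\begin{lemma}\label{lem:levels}
At $\mu$ almost every $x$, the following hold.
\begin{enumerate}
\item The flat levels have density $(1-q)(1-\tau)^j$. If $r$ has a flat level, then
\begin{equation}\label{eq:flat}
D(x,r)\le C8^{-j}+2^k\big((1-\tau)^{-j}-1\big),
\end{equation}
where $C$ depends only on $d,k,\alpha$.
\item The full levels have density $q(1-2\cdot8^{-j})^m$. If $r$ has a full level, then $|D(x,r)-\eps(d,k,\alpha)|\le\gamma_j$, where $\gamma_j$ depends only on $d,k,\alpha,j$ and tends to $0$ as $j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside a set of $n$ of density zero, the window $\{n-j+1,\ldots,n+j\}$ lies entirely in $F$ or entirely outside $F$. Each condition on the digits involves $j$ consecutive positions. The densities therefore follow from the strong law of large numbers, applied in each residue class modulo $j$.

(1) Let $r$ have a flat level $n$, and put $I=I_n(z)$ and $I'=I_{n+j}(z)$. Then $\nu(I')=(1-\tau)^j\nu(I)$ and $\diam I'\le16\sqrt d\,8^{-j}r\le r/2$. If $v_k$ is the volume of the unit ball in $\R^k$, it follows that
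\[
\mu(\overline{B}(x,r))\ge v_k(r/2)^k\nu(I').
\]
Take $V=\{0\}\times\R^m$. Every $(y',z')\in X(x,r,V,\alpha)$ satisfies $|y'-y|<r$ and $|y'-y|<a|z'-z|$, where $a=\alpha/\sqrt{1-\alpha^2}$. In view of \eqref{eq:gap},
\[
\mu(X(x,r,V,\alpha))\le v_k(a\diam I')^k\nu(I')+v_kr^k\nu(I\setminus I').
\]
Dividing the two estimates gives \eqref{eq:flat}.

(2) Let $r$ have a full level $n$. The condition on the digits keeps $z$ at distance at least $8^{-n}$ from the complement of $I_{n-j}(z)$, so $\overline{B}(x,r)\subset\R^k\times I_{n-j}(z)$. In this slab, all $8$-adic cubes of side length $8^{-n-j}$ have the same positive $\mu$ measure, and their diameter is at most $16\sqrt d\,8^{-j}r$. Approximating by these cubes from inside and outside, we find $M>0$ such that every Borel set $E\subset\overline{B}(0,1)$ satisfies
\[
|M\mu(x+rE)-\LL^d(E)|\le\LL^d(\{\xi\in\R^d:\dist(\xi,\partial E)\le16\sqrt d\,8^{-j}\}).
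\]
Apply this to $E=\overline{B}(0,1)$ and to $E=Y(0,1,V,\theta)$. In each case, $\partial E$ lies in the union of $S^{d-1}$, $\partial X(0,1,V,\alpha)$, and $\partial H(0,\theta,\alpha)\cap\overline{B}(0,1)$. These are rotated copies of three fixed compact null sets. The error thus tends to $0$ as $j\to\infty$, uniformly in $V$ and $\theta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conical}(2)]
Take $\tau=0$ and $q=(s-k)/(d-k)$. By Lemma \ref{lem:dim}, $\mu$ has exact dimension $s$. Let $x$ satisfy Lemma \ref{lem:levels} for all admissible $j$, and fix $\eps>0$. For large $j$ we have $D\le\eps$ on the flat levels, so $\limsup_T\Phi_\eps(x,T)\le q$.

If $\eps<\eps(d,k,\alpha)$ and $j$ is large, then $D>\eps$ on the full levels, and
\[
\liminf_{T\to\infty}\Phi_\eps(x,T)\ge q(1-2\cdot8^{-j})^m.
\]
If $\eps>\eps(d,k,\alpha)$ and $j$ is large, then $D\le\eps$ on both the flat and the full levels, and
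\[
\limsup_{T\to\infty}\Phi_\eps(x,T)\le q-q(1-2\cdot8^{-j})^m.
\]
Letting $j\to\infty$ gives both limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
Given $\eps>0$, fix an admissible $j$ with $C8^{-j}\le\eps/2$. As $\tau\downarrow0$, we have $h\to0$ and $h/\tau\to\infty$. We can therefore choose $\tau>0$ so small that the right-hand side of \eqref{eq:flat} is at most $\eps$ and
\[
mj\tau<h<s-k.
\]
Put $q=(s-k-h)/(m-h)$. Since $s<d$, we have $0<q<1$, and by Lemma \ref{lem:dim} the measure $\mu$ has exact dimension $s$. Lemma \ref{lem:levels}(1) shows that, at $\mu$ almost every $x$,
\[
\limsup_{T\to\infty}\Phi_\eps(x,T)\le1-(1-q)(1-\tau)^j\le q+(1-q)j\tau<q+(1-q)\frac hm=\frac{s-k}{d-k}.\qedhere
\]
\end{proof}

\end{document}
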